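\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Om}{\Omega}
\newcommand{\lb}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bib}[4]{\bibitem{#1}{\sc #2: }{\it #3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title{A Direct Existence Proof for Shape Optimization Problems with Internal Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bucur, Buttazzo and Velichkov that the problem
$$\min\big\{\lb_1(\Om)\ :\ D\subset\Om\subset\R^d,\ \Om\mbox{ quasi-open},\ |\Om|\le m\big\}$$
has a solution for every quasi-open set $D$, bounded or not, with $|D|\le m$. The proof uses Rellich's theorem and the Faber--Krahn inequality, and needs neither $\gamma$-convergence nor a concentration-compactness theorem. We also obtain their alternative for $\lb_k$, with two cases instead of three.
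\end{abstract}

\section{Introduction}\label{sintro}

Many questions in shape optimization take the form
\begin{equation}\label{minpb}
\min\big\{\lb_k(\Om)\ :\ \Om\in\A\big\},
\end{equation}
where $\lb_k(\Om)$ is the $k$-th eigenvalue of the Dirichlet Laplacian and $\A$ is a family of subsets of $\R^d$. General accounts are given in the books \cite{bubu05,hen06,hepi05}.

If $\A$ consists of the quasi-open subsets of a bounded box with measure at most $m$, a solution exists by a theorem of Buttazzo and Dal Maso \cite{budm93}. For $k=1$ there is a well-known direct argument: the eigenfunctions of a minimizing sequence are precompact in $L^2$, and the positivity set of a limit is optimal.

Without a box, part of the mass may escape to infinity. The usual remedy is the concentration-compactness principle of Lions \cite{pll84}, applied either to the resolvent operators, as in Bucur \cite{buc00}, or to the eigenfunctions, as in \cite{hmp24,ley24} for related translation invariant problems.

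Here we are concerned with the class
\begin{equation}\label{admco}
\A=\big\{\Om\subset\R^d\mbox{ quasi-open}\ :\ D\subset\Om,\ |\Om|\le m\big\},
\end{equation}
where the quasi-open set $D$ is given and $|D|\le m<\infty$. Bucur, Buttazzo and Velichkov proved that \eqref{minpb} then has a solution for $k=1$, and described the possible failures of existence for $k\ge2$ (see \cite[Theorems 3.3 and 3.5]{bbv}; we use the numbering of the arXiv version). Their proof relies on the relaxation to capacitary measures, on $\gamma$-convergence and on the principle of \cite{buc00}; dichotomy is excluded by choosing a minimizing sequence of least measure. Later work such as \cite[Section 9]{feve23} refers to this proof, and we know of no other.

We show that the direct argument works in the class \eqref{admco}, because compactness in $L^2$ need not be proved. Let $u$ be the weak limit of a nonnegative minimizing sequence $(u_n)$ for the Rayleigh quotient. The difference $u_n-u$ need not live on an admissible set, but \emph{its positive part and its negative part each do}. This alone makes $u$ a minimizer, provided $u\ne0$. If $u=0$, the union of $D$ and a ball is optimal.

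The division into these two cases and the expansion of the energy of $u_n-u$ follow the argument of Lieb in \cite[Lemma 1.2]{brni83} (see also \cite{brli83}). The truncations we use are standard, and the competitor formed by $D$ and a ball already appears in \cite{bbv}. What we add is the observation on the two parts of $u_n-u$, which makes that scheme compatible with the constraints on the support.

\section{Notations and preliminaries}\label{sprel}

Throughout, $d\ge2$, integrals are taken over $\R^d$, $\|\cdot\|$ is the norm of $L^2(\R^d)$, and $B_R$ is the open ball of radius $R$ centered at the origin. We use only the following basic facts about quasi-open sets (see \cite{bubu05,hepi05}).

Functions in $H^1(\R^d)$ are identified with their quasi-continuous representatives. For $v\in H^1(\R^d)$ the set $\{v>0\}$ is quasi-open, and finite unions and intersections of quasi-open sets are quasi-open. The space $H^1_0(\Om)$ consists of the functions of $H^1(\R^d)$ that vanish quasi-everywhere outside $\Om$. If $v\in H^1(\R^d)$ and $0\le v\le w$ a.e.\ for some $w\in H^1_0(\Om)$, then $v\in H^1_0(\Om)$.

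For a quasi-open set $\Om$ of finite measure,
$$\lb_k(\Om)=\inf_{\substack{V\subset H^1_0(\Om)\\ \dim V=k}}\ \max_{v\in V\setminus\{0\}}\frac{\|\nabla v\|^2}{\|v\|^2}.$$
Thus $\lb_k$ is nonincreasing with respect to inclusion, and $\lb_k(t\Om)=t^{-2}\lb_k(\Om)$ for $t>0$.

The Faber--Krahn inequality (see \cite{hen06}) states that every $v\in H^1(\R^d)$ with $|\{v\ne0\}|<\infty$ satisfies
\begin{equation}\label{fk}
c_d\,\|v\|^2\le|\{v\ne0\}|^{2/d}\,\|\nabla v\|^2,
\end{equation}
where $c_d=|B|^{2/d}\lb_1(B)>0$ and $B$ is any ball.

\section{Existence of an optimal set}\label{stheo}

Let $\A$ be the class \eqref{admco}, whose elements we call admissible, and set
$$\alpha_k=\inf\big\{\lb_k(\Om)\ :\ \Om\in\A\big\}.$$
If $\alpha_k=+\infty$, then $D$ is trivially optimal, so we assume $\alpha_k<+\infty$.

\begin{teo}\label{mth1}
Let $D\subset\R^d$ be a quasi-open set with $|D|\le m<\infty$. Then there is $\Om\in\A$ such that $\lb_1(\Om)=\alpha_1$.
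\end{teo}

\begin{proof}
Choose $\Om_n\in\A$ and $u_n\in H^1_0(\Om_n)$ with $\|u_n\|=1$ and $\|\nabla u_n\|^2\to\alpha_1$. Replacing $u_n$ by $|u_n|$, we may assume $u_n\ge0$. By Rellich's theorem on balls, a subsequence converges weakly in $H^1(\R^d)$ and a.e.\ to a function $u\ge0$.

\medskip\noindent{\it Case 1: $u\ne0$.} Let $\Om=D\cup\{u>0\}$. Then
\begin{equation}\label{fatou}
1_\Om\le\liminf_{n\to\infty}1_{\Om_n}\quad\mbox{a.e.},
\end{equation}
so $\Om\in\A$ by Fatou's lemma. By the definition of $\alpha_1$, the quadratic form
$$Q(v)=\|\nabla v\|^2-\alpha_1\|v\|^2$$
is nonnegative on $H^1_0(\Om_n)$ and on $H^1_0(\Om)$. The first space contains $(u_n-u)^+\le u_n$, and the second contains $(u_n-u)^-\le u$. Hence, writing $Q(\cdot,\cdot)$ for the associated bilinear form,
$$0\le Q\big((u_n-u)^+\big)+Q\big((u_n-u)^-\big)=Q(u_n-u)=Q(u_n)-2Q(u_n,u)+Q(u).$$
Since $Q(u_n)\to0$ and, by weak convergence, $Q(u_n,u)\to Q(u)$, the right-hand side tends to $-Q(u)$. Thus $Q(u)\le0$, which gives $\lb_1(\Om)\le\alpha_1$.

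\medskip\noindent{\it Case 2: $u=0$.} Fix $\eps>0$ with $\eps\sqrt m<1$. As $u_n\to0$ a.e.\ and $|D|<\infty$,
$$|\{u_n>\eps\}|\le|\Om_n\setminus D|+|D\cap\{u_n>\eps\}|\le m-|D|+o(1).$$
Moreover $u_n\le(u_n-\eps)^++\eps1_{\Om_n}$, so $\|(u_n-\eps)^+\|\ge1-\eps\sqrt m$. We apply \eqref{fk} to $(u_n-\eps)^+$ and let $n\to\infty$, obtaining
$$c_d\,(1-\eps\sqrt m)^2\le(m-|D|)^{2/d}\,\alpha_1.$$
In particular $m>|D|$. Letting $\eps\to0$, we see that a ball $B$ of measure $m-|D|$ satisfies $\lb_1(B)\le\alpha_1$. Then $D\cup B\in\A$ and $\lb_1(D\cup B)\le\lb_1(B)\le\alpha_1$.
\end{proof}

\begin{oss}\label{remsat}
For every $k$, a solution of \eqref{minpb} has measure exactly $m$, so Theorem \ref{mth1} also holds with the constraint $|\Om|=m$. Indeed, for $\Om\in\A$ and $t>1$ the set $\Om\cup t\Om$ contains $D$, and
\begin{equation}\label{dil}
\lb_j(\Om\cup t\Om)\le t^{-2}\lb_j(\Om)\quad(j\ge1),\qquad\lim_{t\to1}|\Om\cup t\Om|=|\Om|,
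\end{equation}
the limit being a consequence of the continuity of dilations in $L^1(\R^d)$. Since $\alpha_k>0$ by \eqref{fk}, a set with $|\Om|<m$ cannot be optimal.
\end{oss}

\begin{oss}
If $|D|>0$, the compactness of minimizing sequences follows a posteriori. Case 2 cannot occur, since a ball with $|B\cap D|>0$ would give a solution of measure less than $m$. In Case 1 we have $|\Om\setminus\Om_n|\to0$ by \eqref{fatou}, and $|\Om_n|\le m=|\Om|$. Hence every minimizing sequence for $\lb_1$ has a subsequence such that $1_{\Om_n}\to1_\Om$ in $L^1(\R^d)$, with $\Om$ optimal.
\end{oss}

We turn to the higher eigenvalues. For $l\ge1$ and $a>0$ let
$$\lb_l^*(a)=\inf\big\{\lb_l(A)\ :\ A\mbox{ quasi-open},\ |A|\le a\big\}=a^{-2/d}\lb_l^*(1)>0.$$
As in \cite{bbv}, we take as known the result for the problem without inclusion constraint, due to Bucur \cite{buc12} and to Mazzoleni and Pratelli \cite{mapr13}: \emph{the infimum $\lb_l^*(a)$ is attained by a bounded quasi-open set of measure $a$.} It is used only in Step 3 below. The next statement implies \cite[Theorem 3.5]{bbv}, where a third possibility is allowed.

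\begin{teo}\label{mth2}
Let $D\subset\R^d$ be a quasi-open set with $|D|\le m<\infty$, and let $k\ge2$. Then at least one of the following is true:
\begin{itemize}
\item[(i)] $\alpha_k=\lb_k(\Om)$ for some $\Om\in\A$;
\item[(ii)] $\alpha_k=\lb_{k-l}(\Om)=\lb_l^*(m-|\Om|)$ for some $\Om\in\A$ with $|\Om|<m$ and some $1\le l\le k-1$.
\end{itemize}
\end{teo}

\begin{proof}
Let $(\Om_n)\subset\A$ be a minimizing sequence, and let $u_n^1,\dots,u_n^k$ be the first $k$ eigenfunctions of $\Om_n$, orthonormal in $L^2$. Along a subsequence, $\lb_i(\Om_n)\to\mu_i\le\alpha_k$ and $u_n^i\to u^i$ weakly in $H^1(\R^d)$, strongly in $L^2_{loc}(\R^d)$ and a.e. The set
$$\Om=D\cup\{u^1\ne0\}\cup\dots\cup\{u^k\ne0\}$$
satisfies \eqref{fatou}, so it is admissible. For $\xi\in\R^k$ write $u_n^\xi=\sum_i\xi_iu_n^i$ and $u^\xi=\sum_i\xi_iu^i$, and put
$$N=\{\xi\in\R^k\ :\ u^\xi=0\},\qquad l=\dim N,\qquad\eta_R(x)=\min\big\{1,(2-|x|/R)^+\big\}.$$

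\medskip\noindent{\it Step 1: if $l<k$, then $\lb_{k-l}(\Om)\le\alpha_k$.} Testing the equation of $u_n^i$ with $\eta_Ru_n^j$ gives, uniformly in $n$,
\begin{equation}\label{test}
\int\eta_R\nabla u_n^i\cdot\nabla u_n^j\,dx=\lb_i(\Om_n)\int\eta_Ru_n^iu_n^j\,dx+O(1/R).
\end{equation}
The left-hand side is symmetric in $i,j$. Letting $n\to\infty$ and then $R\to\infty$, we deduce that $\int u^iu^j\,dx=0$ whenever $\mu_i\ne\mu_j$. Now multiply \eqref{test} by $\xi_i\xi_j$, sum over $i,j$ and take the same limits. By weak lower semicontinuity and this orthogonality,
$$\|\nabla u^\xi\|^2\le\sum_{i,j}\mu_i\xi_i\xi_j\int u^iu^j\,dx=\sum_{\mu}\mu\,\Big\|\sum_{i:\,\mu_i=\mu}\xi_iu^i\Big\|^2\le\alpha_k\|u^\xi\|^2,$$
where $\mu$ runs over the distinct values of the $\mu_i$. The functions $u^\xi$ form a subspace of $H^1_0(\Om)$ of dimension $k-l$, and the claim follows.

\medskip\noindent{\it Step 2: if $l>0$, then $|\Om|<m$ and $\lb_l^*(m-|\Om|)\le\alpha_k$.} Fix $R$ and let $U_n=\Om_n\setminus\overline B_R$. Since $N$ has finite dimension,
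$$\delta_n=\max\big\{\|u_n^\xi\|_{L^2(B_{2R})}\ :\ \xi\in N,\ |\xi|=1\big\}\to0.$$
For every unit vector $\xi\in N$, the function $v=(1-\eta_R)u_n^\xi\in H^1_0(U_n)$ satisfies
$$\|v\|\ge1-\delta_n,\qquad\|\nabla v\|\le\lb_k(\Om_n)^{1/2}+\delta_n/R.$$
Hence $\limsup_n\lb_l(U_n)\le\alpha_k$. By \eqref{fatou} we also have $\limsup_n|U_n|\le m-|\Om\cap B_R|$, and therefore
$$0<\lb_l^*(1)\le\limsup_{n\to\infty}|U_n|^{2/d}\lb_l(U_n)\le\big(m-|\Om\cap B_R|\big)^{2/d}\alpha_k.$$
The claim follows as $R\to\infty$.

\medskip\noindent{\it Step 3: conclusion.} If $l=0$, then $\Om$ is optimal by Step 1. Otherwise, let $A$ be a bounded quasi-open set with $|A|=m-|\Om|$ and $\lb_l(A)=\lb_l^*(m-|\Om|)\le\alpha_k$. If $l=k$, then $\Om\cup A$ is optimal. So let $1\le l\le k-1$.

Suppose that $E,F$ are quasi-open sets of finite measure, $F$ is bounded, and $\lb_{k-l}(E)<\beta$. Since $\eta_Rv\to v$ in $H^1(\R^d)$ for every $v\in H^1_0(E)$, there is $R$ with $\lb_{k-l}(E\cap B_{2R})<\beta$. For $|x|$ large, $x+F$ lies at positive distance from $B_{2R}$, and so
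\begin{equation}\label{glue}
\lb_k\big(E\cup(x+F)\big)\le\max\{\beta,\lb_l(F)\}.
\end{equation}

If $\lb_{k-l}(\Om)<\alpha_k$, then \eqref{glue} with $E=\Om$, $F=A$ and $\beta=\alpha_k$ gives (i). Otherwise $\lb_{k-l}(\Om)=\alpha_k$, and (ii) holds unless $\lb_l(A)<\alpha_k$. In that event, choose $s<1$ such that $F=sA$ satisfies $\lb_l(F)<\alpha_k$. By \eqref{dil} there is $t>1$ such that $E=\Om\cup t\Om$ satisfies $|E|+|F|\le m$ and $\lb_{k-l}(E)<\alpha_k$. Then \eqref{glue}, with $\lb_{k-l}(E)<\beta<\alpha_k$, yields an admissible set whose $k$-th eigenvalue is less than $\alpha_k$, which is impossible.
\end{proof}

\section{Open problems and complements}\label{scomm}

\begin{enumerate}
\item It is asked in \cite{bbv} whether $\alpha_k$ is attained for every $k$ and every $D$. We do not settle this question. Theorem \ref{mth2} reduces it to the balanced situation (ii), in which there is no slack to pay for the cut-off used in \eqref{glue}.

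\item Case 1 of Theorem \ref{mth1} depends on the identity $Q(v)=Q(v^+)+Q(v^-)$. Is there an equally short argument for the Stokes and polyharmonic operators studied in \cite{hmp24,ley24}, where positive and negative parts are not admissible test functions?
\end{enumerate}

\end{document}
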